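\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand{\op}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\aq}{\op{Aut}_{\QQ}}
\newcommand{\IC}{\op{IC}}

\begin{document}
\title[Automorphisms acting trivially in cohomology]{Automorphisms of varieties of maximal Albanese dimension acting trivially in cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective $n$-fold of general type and of maximal Albanese dimension, with $\chi(\omega_X)>0$. We prove that at most $2^{n-1}$ automorphisms of $X$ act trivially on $H^*(X,\QQ)$. For surfaces we also settle the integral problem: if $S$ is of general type and $q(S)\geq2$, then $\op{Aut}(S)$ acts faithfully on $H^*(S,\ZZ)$.

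Examples show that the bound $2^{n-1}$ is attained in every dimension, and that no bound of the form $c\cdot 2^n$ holds when $\chi(\omega_X)=0$.
\end{abstract}
\maketitle

\section{Introduction}
For a compact complex manifold $X$, let $\aq(X)$ be the group of automorphisms inducing the identity on $H^*(X,\QQ)$. One calls $X$ \emph{rationally cohomologically rigidified} if $\aq(X)$ is trivial, \emph{cohomologically rigidified} if only the identity acts trivially on $H^*(X,\ZZ)$, and \emph{rigidified} if no other automorphism is smoothly isotopic to the identity. Each of these properties implies the next. They matter in the comparison of the Kuranishi and Teichm\"uller spaces and in the use of level structures (\cite{Cat13}).

Cai, Liu and Zhang \cite{CLZ13} proved that a minimal surface $S$ of general type has trivial $\aq(S)$ if $q(S)\geq3$, and that $|\aq(S)|\leq2$ if $q(S)=2$. They classified the surfaces isogenous to a product with $q=2$ and $|\aq|=2$, and left open whether these are cohomologically rigidified (\cite[Remark~4.7]{CLZ13}). Liu \cite{Liu18} showed that there are no other exceptional surfaces, and deduced that surfaces of general type with $q=2$ are rigidified. For $q(S)=1$ one has $|\aq(S)|\leq4$ (\cite{CL18}). We refer to \cite{CF26} for recent work on the integral problem.

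In dimension three, Jiang, Liu and Zhao \cite{JLZ21}, improving on \cite{Zh19}, obtained the sharp bound $|\aq(X)|\leq4$ for varieties of general type and of maximal Albanese dimension. They asked for bounds in every dimension (\cite[Question~1.1]{JLZ21}). Their proof rests on classification results for threefolds, in particular on the description of the eventual paracanonical map in \cite{J16}.

Here we consider varieties $X$ of maximal Albanese dimension in arbitrary dimension. They satisfy $\chi(\omega_X)\geq0$ (\cite{GL87}), and the inequality is strict for surfaces of general type. Take the largest abelian subvariety of $\op{Alb}X$ whose translations preserve the Albanese image of $X$, and let $s(X)$ be the number of its simple isogeny factors, counted with multiplicity. Then $s(X)\leq\dim X$, with strict inequality if $q(X)>\dim X$. We have two main results.

\begin{thm}\label{main}
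Let $X$ be a smooth complex projective variety of general type, of dimension $n\geq2$ and of maximal Albanese dimension, with $\chi(\omega_X)>0$. Then either $X$ is rationally cohomologically rigidified, or $s(X)\geq2$ and
\[
|\aq(X)|\leq 2^{s(X)-1}\leq 2^{n-1}.
\]
If $|\aq(X)|=2^{n-1}$, then $q(X)=n$, $\op{Alb}X$ is isogenous to a product of elliptic curves, and the Albanese map has degree $2^n$.

In particular, $|\aq(X)|\leq2^{n-2}$ whenever $q(X)>n$.
\end{thm}

For $n=2$ these are the bounds of \cite{CLZ13}. The second result says that the exceptional case there disappears with integral coefficients.

\begin{thm}\label{integral}
Every smooth complex projective surface of general type with $q\geq2$ is cohomologically rigidified.
\end{thm}

By the examples of Cai \cite{Ca07}, this is false for $q=1$. The next theorem shows that the bounds of Theorem~\ref{main} are optimal, and that the hypothesis on $\chi(\omega_X)$ cannot be dropped.

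\begin{thm}\label{examples}
There exist smooth projective varieties $X$ of general type and of maximal Albanese dimension with the following invariants.
\begin{enumerate}
\item[(i)] For any $2\leq s\leq n$: $\dim X=n$, $s(X)=s$, $\chi(\omega_X)$ is arbitrarily large, and $\aq(X)\cong\ZZ_2^{s-1}$.
\item[(ii)] For any $k\geq1$: $\dim X=3k+1$, $\chi(\omega_X)=0$, and $\aq(X)$ contains $\ZZ_3^{2k}$.
\end{enumerate}
\end{thm}

In (ii) one has $|\aq(X)|\geq(9/8)^k\cdot2^{\dim X-1}$. So the bound $2^{n-1}$, which holds for $n\leq3$ with no condition on $\chi(\omega_X)$, fails in that generality for $n=4$, and fails by an unbounded factor as $n$ grows. We also find a threefold with $\aq(X)\cong\ZZ_4$ (Example~\ref{ex2}). This group has to be added to the description of the equality case in \cite[Theorem~1.3]{JLZ21}.

The weakest of the three rigidity properties needs no assumption on $\chi(\omega_X)$: all varieties of general type and of maximal Albanese dimension are rigidified (Proposition~\ref{rigid}). We do not know whether $|\aq(X)|$ is bounded in each dimension $n\geq4$ when $\chi(\omega_X)=0$, nor whether Theorem~\ref{integral} extends to higher-dimensional varieties of general type and of maximal Albanese dimension.

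Theorems~\ref{main}, \ref{examples} and \ref{integral} are proved in Sections 2, 3 and 4, respectively.

In Section 2 we study the monodromy of the Albanese map. A theorem of Weissauer and Schnell on perverse sheaves takes the role played by the Chen--Jiang decomposition in \cite{J16,JLZ21}. Instead of classifying, we count the terms of a product $(1-\gamma_1)\cdots(1-\gamma_r)$, where the $\gamma_i$ are local monodromies. Such products are a known tool for coverings of abelian groups by cosets (cf.\,\cite{Sz07}).

In Section 3 we construct abelian covers of products of elliptic curves, extending the examples of \cite{EL97}, \cite{CLZ13} and \cite{Zh19}.

In Section 4 we show that, on an exceptional surface, every invariant integral class of degree two has even image in the Albanese surface. We then find a class whose image is not even.

\medskip
\noindent{\bf Notations.} We work over $\CC$, and $\ZZ_m=\ZZ/m\ZZ$. For a subvariety $Z$ of an abelian variety $A$, we write $B_Z$ for the identity component of $\{b\in A\mid b+Z=Z\}$. For a finite set $\Phi$, the space $\CC[\Phi]$ has the orthonormal basis $\delta_x$, $x\in\Phi$. If a finite abelian group acts on a vector space or a sheaf $V$, then $V^\psi$ is the eigenspace of the character $\psi$.

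\section{The monodromy of the Albanese map}
In this section $X$ is a smooth projective $n$-fold of general type and of maximal Albanese dimension, $a\colon X\to A$ is its Albanese map, and $W=a(X)$. Thus $s(X)$ is the number of simple factors of $B_W$.

\subsection{Inertia elements}
Choose a smooth dense open subset $U\subset W$ over which $a$ is finite and \'etale. Let $\Phi$ be a fibre over $U$, let $\Gamma$ be the image of $\pi_1(U)$ in the permutation group of $\Phi$, and put $M=\CC[\Phi]$. An irreducible $\Gamma$-submodule $V\subset M$ is a local system on $U$. Its intersection complex $\IC(V)$ is a simple perverse sheaf on $A$ with support $W$.

By a \emph{divisor} we mean a prime divisor $D\subset W$ not contained in the singular locus of $W$. The small loops around general points of $D$ give a conjugacy class in $\Gamma$, whose members are the \emph{inertia elements} of $D$. We say that $V$ is \emph{ramified} along $D$ if they act non-trivially on $V$. This happens for only finitely many $D$. Let $B(V)$ be the identity component of
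\[
B_W\cap\bigcap_{V\text{ ramified along }D}B_D .
\]

If $G\subset\op{Aut}(X)$ satisfies $a\circ g=a$ for all $g\in G$, then $G$ acts by deck transformations on the connected covering $a^{-1}(U)\to U$. Hence it acts freely on $\Phi$ and commutes with $\Gamma$. In this situation we write $M=M^G\oplus M'$, where $M'$ is the orthogonal complement of $M^G$.

\subsection{The theorem of Weissauer and Schnell}\label{ws}
Let $P$ be a simple perverse sheaf on $A$ with $\chi(A,P)=0$. By \cite[Theorem~2]{We12} and \cite[Corollary~5.2]{Sch15}, there are an abelian subvariety $B\neq0$ with quotient map $p\colon A\to A/B$, a rank one local system $L$ on $A$, and a simple perverse sheaf $Q$ on $A/B$ with $\chi(A/B,Q)>0$, such that
\[
P\otimes L\cong p^*Q[\dim B].
\]
In particular, $P$ is isomorphic to its translates by $B$, and $H^*(A,P\otimes L)\neq0$.

\begin{lem}\label{acyclic}
Let $G\subset\op{Aut}(X)$ satisfy $a\circ g=a$ for all $g\in G$, and let $L$ be a rank one local system on $A$. Assume that $G$ acts trivially on $H^*(X,a^*L)$. Then every irreducible $\Gamma$-submodule $V\subset M'$ satisfies $H^*(A,\IC(V)\otimes L)=0$ and $B(V)\neq0$.
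\end{lem}
\begin{proof}
By the decomposition theorem (\cite[Th\'eor\`eme~6.2.5]{BBD82}), the perverse sheaf $P={}^p\mc H^0(Ra_*\CC_X[n])$ is semisimple, and the perverse Leray spectral sequence of $Ra_*\CC_X\otimes L$ degenerates. So $H^*(A,P\otimes L)$ is a subquotient of $H^*(X,a^*L)$ as a $G$-module. Write $P=P^G\oplus P'$, where $P'$ is the kernel of averaging over $G$. It follows that $H^*(A,P'\otimes L)=0$. Since $P'|_U=M'[n]$, the sheaf $\IC(V)$ is a direct summand of $P'$. This proves the first assertion.

Now apply \ref{ws} to $\IC(V)\otimes L$. We find that $\IC(V)$ is isomorphic to its translates by some $B\neq0$. Hence $B$ preserves $W$ and permutes the finitely many divisors along which $V$ is ramified. Being connected, it preserves each of them. Thus $B\subset B(V)$.
\end{proof}

\begin{lem}\label{big}
If $\chi(\omega_X)>0$, then some irreducible $\Gamma$-submodule $V\subset M$ has $B(V)=0$.
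\end{lem}
\begin{proof}
By generic vanishing (\cite{GL87}), $h^0(X,\omega_X\otimes a^*\alpha)=\chi(\omega_X)$ for general $\alpha\in\op{Pic}^0(A)$. By semicontinuity, $\omega_X\otimes a^*\alpha$ has a non-zero section $\eta$ for every $\alpha$. We take for $\alpha$ the flat bundle of an injective character $\rho\colon\pi_1(A)\to U(1)$.

Over $U$ we may regard $\eta$ as a square integrable holomorphic $n$-form with values in the unitary flat bundle $M\otimes\alpha$. Decompose $M$ orthogonally into irreducible submodules, and choose a summand $V$ for which the component $\eta_V$ is non-zero. Let $U_V$ be the smooth locus of $W$ minus the divisors along which $V$ is ramified. The surjection $\pi_1(U)\to\pi_1(U_V)$ has kernel normally generated by loops around divisors, so $V$ extends to a local system on $U_V$. Being square integrable, $\eta_V$ extends holomorphically to $U_V$.

Suppose that $B:=B(V)\neq0$. Then $U_V$ is a union of cosets of $B$, and translations trivialize the canonical bundle of $U_V$ along each coset. Hence $\eta_V$ restricts on each coset to a holomorphic section of $V\otimes\alpha$. A holomorphic section of a unitary flat bundle on a compact K\"ahler manifold is parallel. But $V$ has finite monodromy and $\rho$ is injective on $\pi_1(B)$, so there is no non-zero parallel section. Thus $\eta_V=0$, a contradiction.
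\end{proof}

We call a sequence of divisors $(D_1,\dots,D_r)$ \emph{complete} if the group $B_W\cap B_{D_1}\cap\dots\cap B_{D_r}$ is finite. Given $\gamma_1,\dots,\gamma_r\in\Gamma$ and $I=\{i_1<\dots<i_l\}$, we put $\gamma_I=\gamma_{i_1}\cdots\gamma_{i_l}$.

\begin{prop}\label{count}
Assume that $\chi(\omega_X)>0$, and put $G=\aq(X)$. Then $a\circ g=a$ for all $g\in G$.

Let $(D_1,\dots,D_r)$ be complete, let $\gamma_i$ be an inertia element of $D_i$, and put $\theta=(1-\gamma_1)\cdots(1-\gamma_r)$. Suppose that $\theta\delta_x\neq0$ for some $x\in\Phi$.
\begin{enumerate}
\item[(i)] If $r=0$, then $G$ is trivial. If $r\geq1$, then $|G|\leq2^{r-1}$.
\item[(ii)] If $|G|=2^{r-1}$, then the points $\gamma_Ix$ with $|I|$ even form one $G$-orbit, and those with $|I|$ odd form a different one.
\end{enumerate}
\end{prop}
\begin{proof}
An element $g\in G$ acts trivially on $H^1(X,\QQ)$, so it induces a translation of $A$. Its holomorphic Lefschetz number is $\chi(\mc O_X)\neq0$, so it has a fixed point. The translation is therefore zero.

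Let $V\subset M'$ be irreducible. Since $B(V)\neq0$ by Lemma~\ref{acyclic}, $V$ cannot be ramified along all the $D_i$. So one of the factors of $\theta$ vanishes on $V$. Hence $\theta M'=0$ and $\theta M\subset M^G$. If $r=0$, this says that $M=M^G$, and $G$ is trivial.

Let $r\geq1$. The vector
\[
\theta\delta_x=\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\delta_{\gamma_Ix}
\]
is non-zero and $G$-invariant, and its coefficients add up to zero. So the points with positive coefficient and those with negative coefficient form two disjoint, non-empty, $G$-stable sets. They are contained in $\{\gamma_Ix\mid |I|\text{ even}\}$ and $\{\gamma_Ix\mid |I|\text{ odd}\}$, respectively, and each of these has at most $2^{r-1}$ elements. As $G$ acts freely on $\Phi$, both (i) and (ii) follow.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Put $G=\aq(X)$.

\textbf{Step 1.} We prove the bound. Take $V$ as in Lemma~\ref{big}. Among the divisors along which $V$ is ramified, choose $D_1,D_2,\dots$ so that the dimension of $B_W\cap B_{D_1}\cap\dots\cap B_{D_i}$ drops at each step. The number of simple factors of the identity component drops as well. We thus reach a complete sequence of length $r\leq s(X)$.

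The vectors of $V$ fixed by all inertia elements of $D_i$ form a proper $\Gamma$-submodule, which must be zero. So every non-zero vector of $V$ is moved by some inertia element of $D_i$. Starting from $0\neq v\in V$, we can therefore choose $\gamma_r,\gamma_{r-1},\dots,\gamma_1$ successively so that $\theta v\neq0$. Then $\theta\delta_x\neq0$ for some $x\in\Phi$, and Proposition~\ref{count}(i) gives the bound.

From now on assume that $|G|=2^{n-1}$. Then $r=s(X)=n$. So $B_W$ has dimension $n$ and is isogenous to a product of elliptic curves. Since $W$ generates $A$, we get $W=A=B_W$. It remains to show that the $\Gamma$-set $\bar\Phi=\Phi/G$ has two elements. Note that $\CC[\bar\Phi]$ is a quotient of $M$.

\textbf{Step 2.} Put $y=\gamma_1x$, let $\bar x,\bar y\in\bar\Phi$ be the images of $x,y$, and put $e=\delta_{\bar x}-\delta_{\bar y}$. We show that every $\gamma_i$ interchanges $\bar x$ and $\bar y$.

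By Proposition~\ref{count}(ii), we have $\gamma_i\bar x=\bar y\neq\bar x$ for all $i$, and $\gamma_i\bar y=\gamma_i\gamma_n\bar x=\bar x$ for $i<n$. So $\gamma_ie=-e$ for $i<n$. Since $\gamma_n\bar y\neq\gamma_n\bar x=\bar y$, we obtain
\[
\langle\theta\delta_{\bar y},e\rangle=2^{n-1}\langle\delta_{\bar y}-\delta_{\gamma_n\bar y},e\rangle\neq0 .
\]
Hence Proposition~\ref{count}(ii) applies to $y$, and gives $\gamma_n\bar y=\gamma_1\bar y=\bar x$.

\textbf{Step 3.} Let $E_i$ be the identity component of $\bigcap_{j\neq i}B_{D_j}$, and put $\theta_i=\prod_{j\neq i}(1-\gamma_j)$. By Step 2,
\begin{equation}\label{thetai}
\theta_i\delta_{\bar x}=-\theta_i\delta_{\bar y}=2^{n-2}e .
\end{equation}
If $E_i$ were zero, Proposition~\ref{count}(i) would give $|G|\leq2^{n-2}$. So $E_i\neq0$. Moreover $E_i\cap\sum_{j\neq i}E_j\subset E_i\cap B_{D_i}$ is finite. As $\dim A=n$, the $E_i$ are elliptic curves and they generate $A$.

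Let $\gamma$ be an inertia element of an arbitrary divisor $D\subset A$. Since $B_D\neq A$, some $E_i$ is not contained in $B_D$. Then $D$, followed by the $D_j$ with $j\neq i$, is a complete sequence. If $\gamma e\neq e$, then $(1-\gamma)\theta_i$ kills neither $\delta_x$ nor $\delta_y$, by \eqref{thetai}. Proposition~\ref{count}(ii) then shows that $\gamma\bar x=\gamma_j\bar x=\bar y$ and $\gamma\bar y=\gamma_j\bar y=\bar x$, where $j\neq i$. If $\gamma e=e$, then $\gamma$ fixes $\bar x$ and $\bar y$. In both cases $\gamma$ preserves $\{\bar x,\bar y\}$.

\textbf{Step 4.} The subgroup of $\Gamma$ generated by all inertia elements is the image of the kernel of $\pi_1(U)\to\pi_1(A)$. The stabilizer $\pi_1(a^{-1}U)$ of $x$ surjects onto $\pi_1(X)$, hence onto $\pi_1(A)$. So this subgroup is transitive on $\Phi$. By Step 3, $\bar\Phi=\{\bar x,\bar y\}$, and $\deg a=2|G|=2^n$. \qed

\medskip
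In the next statement $\chi(\omega_X)$ is allowed to vanish.

\begin{prop}\label{rigid}
An automorphism $\sigma$ of $X$ which is homotopic to the identity is the identity. In particular, $X$ is rigidified.
\end{prop}
\begin{proof}
The order $m$ of $\sigma$ is finite, and $\sigma$ induces a translation of $A$. Write $A=\CC^q/\Lambda$ and $\tilde X=X\times_A\CC^q$. The homotopy lifts to a $\Lambda$-equivariant homotopy from $\op{id}_{\tilde X}$ to a map $\tilde\sigma(x,z)=(\sigma x,z+v)$, where $mv\in\Lambda$. Hence $\tilde\sigma$ acts trivially on $H^*(X,a^*L_\rho)$ for the local system $L_\rho$ of every character $\rho$ of $\Lambda$. As $\tilde\sigma^m$ is the deck transformation $mv$, we get $\rho(mv)=1$ whenever this cohomology is non-zero.

By Hodge theory, this applies to all unitary characters in
\[
V^0(\omega_X)=\{\alpha\in\op{Pic}^0(X)\mid h^0(X,\omega_X\otimes\alpha)>0\}.
\]
The translates through the origin of the components of $V^0(\omega_X)$ generate $\op{Pic}^0(X)$, because $X$ is of general type (\cite{CH01}). Therefore $v=0$. So $a\circ\sigma=a$, and the natural action of $G=\langle\sigma\rangle$ on $H^*(X,a^*L)$ is trivial for every $L$. If $\sigma\neq\op{id}_X$, then $M'\neq0$. Lemma~\ref{acyclic} then gives a simple perverse sheaf all of whose twists have zero cohomology, contradicting \ref{ws}.
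\end{proof}

\section{Abelian covers of products of elliptic curves}
\subsection{The construction}\label{constr}
Let $n\geq2$ and $m\geq1$. Let $\Gamma$ be a finite abelian group, written additively and generated by elements $\alpha_i,\beta_i,\gamma_i$ ($1\leq i\leq n$), with all $\gamma_i\neq0$. For each $i$ take an elliptic curve $E_i$ and a set $\Delta_i\subset E_i$ of $2m$ points. Let $C_i\to E_i$ be the possibly disconnected $\Gamma$-cover branched along $\Delta_i$, with monodromies $\alpha_i,\beta_i$ along the handle and local monodromies $\gamma_i,-\gamma_i,\dots,\gamma_i,-\gamma_i$. Put
\[
X_0=(C_1\times\dots\times C_n)/K,\qquad K=\op{Ker}(\op{sum}\colon\Gamma^n\to\Gamma).
\]
Then $X_0$ is a connected normal $\Gamma$-cover of $E=E_1\times\dots\times E_n$, branched along the inverse images $D_i$ of the $\Delta_i$. The stabilizer of a point over $(p_1,\dots,p_n)$ is $\langle\gamma_i\mid p_i\in\Delta_i\rangle$.

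Let $X\to X_0$ be the functorial resolution (\cite[Theorem~3.36]{Ko07}). It is projective and commutes with smooth morphisms, so actions of algebraic groups lift to it. In particular, $\Gamma$ acts faithfully on $X$.

The map $f\colon X\to E$ is generically finite, so $X$ has maximal Albanese dimension. It is also of general type. Otherwise, by \cite[Theorem~13]{Ka81}, a finite \'etale cover of $X_0$ would be a product with a non-zero abelian variety as a factor. The branch divisor $\sum D_i$ would then be invariant under a non-zero abelian subvariety of $E$, whereas it is ample.

For a character $\psi$ of $\Gamma$, put $I(\psi)=\{i\mid\psi(\gamma_i)=1\}$.

\begin{lem}\label{vanish}
Assume that some $i\in I(\psi)$ satisfies
\begin{enumerate}
\item[(a)] $\psi(\alpha_i)\neq1$ or $\psi(\beta_i)\neq1$;
\item[(b)] $\langle\gamma_i\rangle\cap\langle\gamma_j\mid j\in I(\psi),\ j\neq i\rangle=0$.
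\end{enumerate}
Then $H^*(X,\CC)^\psi=0$.
\end{lem}
\begin{proof}
Let $x\in X_0$ lie over $D_l$, and let $c=(c_j)\in\prod C_j$ lie over $x$. Choose a local coordinate at each $c_j$ which is an eigenvector of the stabilizer of $c_j$. This identifies $(X_0,x)$, \'etale locally, with $(\CC^n/K_c,0)$, where $K_c$ and $\gamma_l$ act by diagonal matrices. The diagonal torus acts on the functorial resolution of $\CC^n/K_c$ and preserves the fibre over $0$. Since the torus is connected, $\gamma_l$ acts trivially on the cohomology of the fibre of $X\to X_0$ over $x$.

Consequently the sheaves $(R^kf_*\CC)^\psi$ have zero stalks along $Z=\bigcup_{l\notin I(\psi)}D_l$. Putting $X^\circ=X\setminus f^{-1}(Z)$, we get $H^*(X,\CC)^\psi=H^*_c(X^\circ,\CC)^\psi$.

Write $E\setminus Z=E_i\times E^\circ$, and let $T\to E^\circ$ be the $\Gamma$-cover built in the same way from the $C_j$ with $j\neq i$. Over $E\setminus Z$, the variety $X_0$ is the quotient of $C_i\times T$ by the antidiagonal action of $\Gamma$. This action is free by (b). By functoriality, $X^\circ=(C_i\times\tilde T)/\Gamma$, where $\tilde T$ is the resolution of $T$. Therefore
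\[
H^*_c(X^\circ,\CC)^\psi=H^*(C_i,\CC)^\psi\otimes H_c^*(\tilde T,\CC)^\psi .
\]
As $\psi(\gamma_i)=1$, the first factor is the cohomology of a rank one local system on $E_i$. This local system is non-trivial by (a), so its cohomology is zero.
\end{proof}

\begin{ex}\label{ex1}
{\bf Varieties attaining the bound.} Let $\Gamma=\ZZ_2^n$ with basis $\gamma_1,\dots,\gamma_n$, and put $\alpha_i=\gamma_{i+1}$ (indices modulo $n$) and $\beta_i=0$. Then $K$ acts freely, so $X=X_0$. Since $\chi(\omega_{C_i})=m|\Gamma|/2$, we have $\chi(\omega_X)=m^n$.

Let $\psi_0$ be the character with $\psi_0(\gamma_i)=-1$ for all $i$. If $\psi\neq1,\psi_0$, then $\psi(\gamma_i)=1$ and $\psi(\gamma_{i+1})=-1$ for some $i$, and Lemma~\ref{vanish} applies. So $\op{Ker}(\psi_0)\cong\ZZ_2^{n-1}$ acts trivially on $H^*(X,\CC)$. By Theorem~\ref{main}, it is the whole of $\aq(X)$, the Albanese map is surjective, and $s(X)=n$.
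\end{ex}

\begin{ex}\label{ex2}
{\bf A threefold with $\aq(X)\cong\ZZ_4$.} Let $n=3$ and $\Gamma=\ZZ_2\oplus\ZZ_4$. Put
\[
\gamma_1=(1,0),\quad\gamma_2=(1,2),\quad\gamma_3=(1,1),\qquad\alpha_i=(1,0),\quad\beta_i=(0,1).
\]
The groups $\langle\gamma_i\rangle$ generate $\Gamma$, and any two of them meet trivially. So Lemma~\ref{vanish} applies to every $\psi\neq1$ with $I(\psi)\neq\emptyset$. Since $2\gamma_3=\gamma_1+\gamma_2$, the only character with $I(\psi)=\emptyset$ is $\psi_0(u,v)=(-1)^u$. Hence $\op{Ker}(\psi_0)\cong\ZZ_4$ lies in $\aq(X)$.

As $X_0$ has rational singularities, $H^*(X,\mc O_X)$ is the sum of $H^*(E,\mc O_E)$ and $\bigotimes_iH^1(C_i,\mc O_{C_i})^{\psi_0}$. Thus $\chi(\omega_X)=m^3>0$, and Theorem~\ref{main} gives $\aq(X)\cong\ZZ_4$.
\end{ex}

\subsection{Proof of Theorem~\ref{examples}}
For (i), multiply the $s$-dimensional variety of Example~\ref{ex1} by $n-s$ curves of genus two. The product $X$ has $s(X)=s$, $\chi(\omega_X)=m^s$ and $\aq(X)\supset\ZZ_2^{s-1}$. The inclusion is an equality by Theorem~\ref{main}.

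For (ii), let $\Gamma=\Gamma_1\oplus\dots\oplus\Gamma_k$, where $\Gamma_j\cong\ZZ_3^2$ has basis $u_j,v_j$. Set $u_j=v_j=0$ for $j=0$ and $j=k+1$. In \ref{constr} we use the following $3k+1$ triples $(\gamma;\alpha,\beta)$:
\begin{align*}
&(x_j;\,u_j,v_j), && x_j=u_j+v_j, && 1\leq j\leq k,\\
&(y_j;\,u_j,v_j), && y_j=u_j-v_j, && 1\leq j\leq k,\\
&(w_j;\,u_j,v_{j+1}), && w_j=v_j+u_{j+1}, && 0\leq j\leq k.
\end{align*}
We check that Lemma~\ref{vanish} applies to every $\psi\neq1$. Let $[b,c]$ be a maximal interval of indices $j$ such that $\psi$ is non-trivial on $\Gamma_j$. For $j\in[b,c]$, the character $\psi$ kills exactly one of $u_j,v_j,x_j,y_j$.

If $\psi$ kills $x_j$ or $y_j$ for some $j\in[b,c]$, we choose that element, and (a) holds. Otherwise, let $j$ be the largest index in $[b-1,c]$ with $\psi(v_j)=1$; it exists because $\psi(v_{b-1})=1$. Then $\psi(u_{j+1})=1$, so $\psi$ kills $w_j$, and we choose $w_j$. Condition (a) holds because $\psi(u_j)\neq1$ if $j\geq b$, and $\psi(v_{j+1})\neq1$ if $j=b-1$.

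To check (b), consider a linear relation over $\ZZ_3$ among those $x_j,y_j,w_j$ which $\psi$ kills. Call $j$ \emph{involved} if one of $x_j,y_j,w_{j-1},w_j$ has a non-zero coefficient. It suffices to show that no $j\in[b,c]$ is involved. The projections of these four elements to $\Gamma_j$ are pairwise independent, and all the other elements project to zero. So if $j\in[b,c]$ is involved, at least three of the four occur. Since $\psi$ does not kill both $x_j$ and $y_j$, the relation contains $w_j$ and one of $x_j,y_j$. By induction $c$ is involved. Then $\psi$ kills $w_c$, hence $v_c$, and also one of $x_c,y_c$. This is a contradiction.

Thus $\Gamma\cong\ZZ_3^{2k}$ acts trivially on $H^*(X,\CC)$. In particular $H^*(X,\mc O_X)=H^*(E,\mc O_E)$, so $\chi(\omega_X)=0$. \qed

\section{Integral cohomology of surfaces with $q=2$}
\subsection{The exceptional surfaces}\label{exc}
Let $S$ be a minimal surface of general type with $q(S)\geq2$ and $\aq(S)$ non-trivial. By \cite[Theorems~1.1 and 1.3, Example~4.6]{CLZ13} and \cite[Theorem~0.1]{Liu18}, we have $q(S)=2$ and $S=(C_1\times C_2)/G$, where:
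\begin{itemize}
\item $G$ is a finite abelian group, acting faithfully on the curves $C_i$ of genus $\geq2$ and diagonally on their product;
\item $E_i=C_i/G$ is an elliptic curve;
\item every non-trivial stabilizer on $C_i$ equals $\langle\gamma_i\rangle$, for two distinct elements $\gamma_1,\gamma_2\in G$ of order two;
\item $\aq(S)$ is generated by the involution $\sigma$ induced by $(\gamma_1,\gamma_2)$.
\end{itemize}

Let $G$ act on $S$ through the first factor. Then $S/G=E_1\times E_2$ and $\sigma=\gamma_1\gamma_2$. Let $\Delta_i\subset E_i$ be the branch set of $C_i$, and put $H=\langle\gamma_1,\gamma_2\rangle\cong\ZZ_2^2$. The stabilizer of a point of $S$ over $(p_1,p_2)$ is $\langle\gamma_i\mid p_i\in\Delta_i\rangle$. So $A=S/H$ is \'etale over $E_1\times E_2$, hence an abelian surface. The fixed points of $\sigma$ are the points over $\Delta_1\times\Delta_2$.

Since $H$ has a fixed point, the quotient map $a\colon S\to A$ is surjective on fundamental groups. As $b_1(S)=4$, the map $a^*\colon H^1(A,\ZZ)\to H^1(S,\ZZ)$ is an isomorphism. Below, the push-forward in cohomology along a proper map of oriented manifolds is the one given by Poincar\'e duality.

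\begin{lem}\label{even}
If $z\in H^2(S,\ZZ)$ and $\sigma^*z=z$, then $a_*z\in2H^2(A,\ZZ)$.
\end{lem}
\begin{proof}
Remove from $S$ and $A$ the finitely many points over $\Delta_1\times\Delta_2$. This changes neither $H^1$ nor $H^2$. We obtain finite maps of smooth surfaces
\[
S^\circ\xrightarrow{\ \pi\ }Y=S^\circ/\langle\sigma\rangle\xrightarrow{\ b\ }A^\circ ,
\]
where $\pi$ is an \'etale double cover. Let $w\in H^1(Y,\ZZ_2)$ be its class. Consider the exact sequence of local systems on $Y$
\begin{equation}\label{seq}
0\to\ZZ^-\xrightarrow{\ \iota\ }\pi_*\ZZ\xrightarrow{\ \op{tr}\ }\ZZ\to0 .
\end{equation}
The endomorphism $1-\sigma^*$ of $\pi_*\ZZ$ factors as $\iota\circ p$, with $p\colon\pi_*\ZZ\to\ZZ^-$. By assumption $\iota p(z)=0$ in $H^2(Y,\pi_*\ZZ)$. So $p(z)$ is the image of some $y\in H^1(Y,\ZZ)$ under the connecting map of \eqref{seq}.

Reduce modulo $2$. Then $\ZZ^-$ becomes the constant sheaf $\ZZ_2$, the map $p$ becomes the trace, and the connecting map becomes the cup product with $w$. Hence
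\[
\pi_*z=w\cup y\quad\text{in }H^2(Y,\ZZ_2).
\]
On integral $H^1$, the map $\pi^*$ is injective and $\pi^*b^*=a^*$ is bijective. So $y=b^*y'$ with $y'\in H^1(A^\circ,\ZZ)$. The projection formula gives
\[
a_*z=(b_*w)\cup y'\quad\text{in }H^2(A^\circ,\ZZ_2).
\]

It remains to see that $b_*w=0$. The group $H_1(A^\circ,\ZZ_2)$ is generated by loops $\ell$ avoiding the branch curve, and $\langle b_*w,\ell\rangle=\langle w,b^{-1}(\ell)\rangle$. Let $h\in H$ be the monodromy of $a$ along $\ell$. If $h\in\langle\sigma\rangle$, then $b^{-1}(\ell)$ consists of two loops, and $\pi$ has monodromy $h$ along each. Otherwise $b^{-1}(\ell)$ is a single loop, along which $\pi$ has monodromy $h^2=1$. In both cases $\langle w,b^{-1}(\ell)\rangle=0$.
\end{proof}

\begin{lem}\label{odd}
There is a class $z\in H_2(S,\ZZ)$ with $a_*z\notin2H_2(A,\ZZ)$.
\end{lem}
\begin{proof}
Let $r_i=|\Delta_i|>0$, and let
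\[
T_i=\langle\,\alpha,\beta,c_1,\dots,c_{r_i}\mid c_j^2=1,\ [\alpha,\beta]c_1\cdots c_{r_i}=1\,\rangle
\]
be the orbifold fundamental group of $C_i/G$. The monodromy $\varphi_i\colon T_i\to G$ is surjective and sends each $c_j$ to $\gamma_i$. In particular $r_i$ is even. We have
\[
\pi_1(S)=\{(t_1,t_2)\in T_1\times T_2\mid\varphi_1(t_1)=\varphi_2(t_2)\}.
\]
Abelianizing $T_i$ and identifying all the $c_j$, we get a group $P_i\cong\ZZ^2\oplus\ZZ_2$ through which $\varphi_i$ factors. The image of $\pi_1(S)$ in $P_1\times P_2$ is
\[
\Lambda=\{(p_1,p_2)\in P_1\times P_2\mid\varphi_1(p_1)=\varphi_2(p_2)\},
\]
and it surjects onto both $P_1$ and $P_2$. It is torsion free, because $\gamma_1$ and $\gamma_2$ are distinct and non-trivial. So $\Lambda$ maps isomorphically onto the image of $\pi_1(S)$ in $\pi_1(E_1\times E_2)$, which is $\pi_1(A)\cong\ZZ^4$.

The surjection $\Lambda/2\Lambda\to P_2/2P_2\cong\ZZ_2^3$ has a non-zero kernel, and this kernel is the image of $\op{Ker}(\Lambda\to P_2)$. Hence there is an element $\lambda=(\lambda_1,0)$ in $\Lambda\setminus2\Lambda$. Since $\lambda_1$ has infinite order, we can write $\lambda_1=2^k\xi$ with $k\geq0$ and $\xi\in P_1\setminus2P_1$. Let $\Lambda'\subset\Lambda$ be the inverse image of $\ZZ\xi$. Then
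\[
\Lambda/(\Lambda'+2\Lambda)\cong P_1/(\ZZ\xi+2P_1)\cong\ZZ_2^2 ,
\]
so the image of $\Lambda'$ in $\Lambda/2\Lambda$ has dimension two. Choose $\mu=(l\xi,\mu_2)\in\Lambda'$ such that $\lambda$ and $\mu$ are independent modulo $2\Lambda$.

Lift $\xi$ to $t\in T_1$ and $\mu_2$ to $t'\in T_2$. The elements $(t^{2^k},1)$ and $(t^l,t')$ lie in $\pi_1(S)$, commute, and map to $\lambda$ and $\mu$. They define a continuous map $S^1\times S^1\to S$. The image $z$ of the fundamental class satisfies
\[
a_*z=\pm\lambda\wedge\mu\in\textstyle\bigwedge^2\Lambda=H_2(A,\ZZ),
\]
which is non-zero modulo $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{integral}}
Automorphisms of a surface of general type descend to its minimal model, whose integral cohomology injects into that of the surface. So we may assume that $S$ is minimal. A non-trivial automorphism acting trivially on $H^*(S,\ZZ)$ would lie in $\aq(S)$. Then $S$ would be as in \ref{exc}, and the automorphism would be $\sigma$. But by Lemma~\ref{even}, $\sigma$ does not fix the Poincar\'e dual of the class found in Lemma~\ref{odd}. \qed

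\end{document}
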